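\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hf}{\tfrac12}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{Bound States and Plancherel Formulas\\ for the Semi-Infinite $q$-Boson System and XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the spectral resolution of the XXZ spin chain on the half-line, in the space of states with finitely many reversed spins. The anisotropy $\Delta$ is any real number if the boundary field is longitudinal, and for $|\Delta|>1$ the field may point in any direction. The Plancherel measure is explicit. It is carried by Takahashi--Suzuki strings and by boundary bound states, which we classify. The measure is a continuation of the orthogonality measure of the hyperoctahedral Hall--Littlewood polynomials, and it also diagonalizes the attractive semi-infinite $q$-boson system with four boundary parameters.
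\end{abstract}

\section{Introduction}

The $q$-boson system \cite{BIK} and the XXZ spin chain are the two basic lattice models with eigenfunctions of Hall--Littlewood type. On the semi-infinite lattice, van Diejen and Emsiz \cite{DE} equipped the first with a four-parameter boundary interaction and diagonalized it by the polynomials of Venkateswaran \cite{Ve}. Their parameters satisfy $0<q<1$ and $|t_r|<1$. The particles then bind neither to each other nor to the wall, and the spectral measure lives on a torus. In the presence of binding, the Bethe ansatz leaves the main question open: which complex rapidities occur, with what weights, and are the resulting states complete?

On the infinite lattice this question was treated for the isotropic chain in \cite{BT}, for the XXZ chain in \cite{BG,Gu}, and for $q$-bosons and their generalizations in \cite{BCPS1,BCPS2}. With a wall, the theory of Heckman and Opdam \cite{HO,Op} covers the delta Bose gas (see also \cite{BBC,DKLT}) and the spherical functions of affine Hecke algebras, which give the $q$-boson system with $t_3=t_4=0$. For repulsive bulk interaction, discrete masses attached to the wall were found by Stokman \cite{St} at the level of Koornwinder polynomials. The wave functions of the open XXZ chain go back to \cite{ABBBQ}, and its boundary bound states have been studied through string hypotheses and numerics \cite{SS,KS,ASH}. For the related exclusion process there are contour integral formulas when particles cannot both enter and leave \cite{TW,GGMW,GGGMW}, but their contours are not the spectrum. We know of no earlier Plancherel theorem, or proved classification of the bound states, for the interacting chain on the half-line.

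This paper supplies both (Theorem~\ref{main}). For a longitudinal field we allow every real anisotropy and every field strength, roots of unity included. For $|\Delta|>1$ we also allow a transverse field, which destroys the conservation of particle number. The measure is then a sum of Plancherel measures of attractive $q$-boson systems. The bound states are labeled by Young diagrams whose Frobenius coordinates satisfy an interlacing condition, and they generally contain repeated rapidities. (A similar pattern appears in the boundary sine-Gordon bootstrap \cite{MD}.) The same construction extends \cite{DE} to $q>1$ and $|t_r|>1$ (Theorem~\ref{boson}). As applications we find all edge states of the chain with a free end, and the transition probabilities of the half-line exclusion process with both injection and removal.

Instead of following residues one at a time, we encode a system of contours by a connection with values in a nilpotent algebra of strings, and we show that the integral is gauge invariant. This is inspired by wall-crossing formulas \cite{KoS}. The right gauge comes from splitting a sequence at its maximum, as in fluctuation theory \cite{SA}.

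\begin{remark}
Below $\Delta$ denotes the anisotropy, not the weight function of \cite{DE}, and $q^{\xi_j}$ replaces the variable $\ee^{\ii\xi_j}$ used there. A transverse field with $|\Delta|\le1$ is not treated.
\end{remark}

\section{Hyperoctahedral string measures}

\subsection{Strings and hooks}

Let $\kappa$ be real, or $\kappa=\ii\gamma$ with $0<\gamma<\pi$. Put
\[
[\xi]:=\frac{\sinh\kappa\xi}{\sinh\kappa},\qquad [u\pm v]:=[u+v][u-v]=[u]^2-[v]^2,
\]
with $[\xi]=\xi$ for $\kappa=0$. Rapidities belong to $\Sigma:=\mathbb{C}/\frac{\pi\ii}{\kappa}\Z$ (to $\mathbb{C}$ if $\kappa=0$), and the group $W$ of signed permutations acts on $\Sigma^n$. Real parts belong to $Y:=\R$ if $\kappa$ is real and to $Y:=\R/\frac\pi\gamma\Z$ otherwise. The contour $L_y:=\{v\in\Sigma\mid\re v=y\}$ is oriented upwards. We normalize integrals and residues by
\[
\dd\omega(v):=\frac{\kappa}{\sinh\kappa}\frac{\dd v}{2\pi\ii},\qquad \res_{v_0}f:=\lim_{v\to v_0}[v-v_0]f(v).
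\]

A \emph{string} $\sigma=(\alpha,\beta)$ of length $k\geq1$, where $\beta=\alpha+k$, consists of the rapidities $\alpha+\hf,\dots,\beta-\hf$. It has \emph{center} $v=\alpha+k/2$, \emph{nodes} $\alpha,\alpha+1,\dots,\beta$, and \emph{ends} $\beta$ and $-\alpha$. Let $N\le\infty$ be the least positive integer with $[N]=0$. We say that $\xi\in\Sigma^n$ contains a \emph{wheel} if $N$ of its coordinates form a string after some changes of sign.

Fix a weight $\rho(\xi)=\mathrm{const}\cdot\prod_{r=1}^d[\tau_r\pm\xi]^{-1}$. For strings with ends $(u_1,\dots,u_{2\ell})=(\beta_1,-\alpha_1,\dots,\beta_\ell,-\alpha_\ell)$ put
\begin{equation}\label{M}
M(\sigma_1,\dots,\sigma_\ell):=\prod_{p=1}^\ell\Bigl(\prod_{l=1}^{2k_p-1}[2\alpha_p+l]\prod_{\xi\in\sigma_p}\rho(\xi)\Bigr)\prod_{1\le i<j\le2\ell}\frac{[u_i-u_j]}{[u_i+u_j]}.
\end{equation}
This function is symmetric in the strings and even in each center. A \emph{hook} at $\tau_r$, with leg $i\ge0$ and arm $j\ge0$, is the string $h=(\tau_r-i-\hf,\tau_r+j+\hf)$. For a hook, the factor $\rho(\tau_r)$ in \eqref{M} is replaced by $\res_{\tau_r}\rho$. With $\langle u,v\rangle:=[u+v]/[u-v]$ and $\rho_r(\xi):=[\xi\pm\tau_r]\rho(\xi)$, cancellation gives for a set $B$ of hooks
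\begin{equation}\label{MB}
M(B)=\prod_{h\in B}\Bigl(\langle\beta,\alpha\rangle\prod_{l=1}^i\langle\alpha,\alpha+l\rangle\prod_{l=1}^j\langle\beta,\beta-l\rangle\prod_{\xi\in h}\rho_r(\xi)\Bigr)\prod_{\{h,h'\}\subset B}\frac{\langle\beta,\alpha'\rangle\langle\alpha,\beta'\rangle}{\langle\beta,\beta'\rangle\langle\alpha,\alpha'\rangle}.
\end{equation}
The factor $M(B)$ of \eqref{M} is always read in this form.

The \emph{level} of $\xi$ is $S(\xi):=\varsigma[\re\xi]^2$, where $\varsigma=-1$ if $\kappa<0$ and $\varsigma=1$ otherwise. At most two points of $Y$ share a level. A point $c\in Y$ with $2c=0$ has parity $\upsilon=1$ if $c=0$ and $\upsilon=-1$ if $c=\pi/2\gamma$.
\begin{itemize}
\item A pair $(k,c)$ with $k<N$ is \emph{stable} if, for a string of length $k$ centered on $L_c$, all interior nodes have lower level than $\beta$. Equivalently, $\varsigma\upsilon[l][k-l]>0$ for $0<l<k$. We put $s(k,c):=\varsigma\upsilon\sgn[k]$.
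\item A hook is \emph{admissible} if
\begin{equation}\label{adm}
S(\alpha+l)<S(\alpha)\quad(1\le l\le i),\qquad S(\beta-l)<S(\beta)\quad(1\le l\le j),\qquad S(\alpha)<S(\beta).
\end{equation}
Then $\beta$ is its unique node of highest level, so its length is less than $N$.
\item A \emph{cluster} is a finite, possibly empty, set of admissible hooks such that those at any one $\tau_r$ can be ordered with
\begin{equation}\label{inter}
S(\alpha_1)<S(\beta_1)<S(\alpha_2)<S(\beta_2)<\cdots.
\end{equation}
\end{itemize}
For $\kappa<0$ only $k=1$ is stable, for $\kappa\ge0$ every length is, and for imaginary $\kappa$ stability is the Takahashi--Suzuki condition \cite{TS,BG}. The rapidities of a cluster at $\tau_r$ are $\tau_r$ plus the contents of the Young diagram with the given arms and legs.

The \emph{string measure} $\mu_n$ on $\Sigma^n/W$ is defined by
\begin{equation}\label{mu}
\int F\,\dd\mu_n:=\sum_{B}\sum_{\ell\ge0}\frac1{2^\ell\ell!}\sum_{(k_p,c_p)}\int_{L_{c_1}\times\dots\times L_{c_\ell}}(FM)(\sigma_1,\dots,\sigma_\ell,B)\prod_{p=1}^\ell s(k_p,c_p)\,\dd\omega(v_p).
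\end{equation}
Here $B$ runs over clusters and the $(k_p,c_p)$ over stable pairs, the total length being $n$. We call the $\sigma_p$ free strings.

\subsection{Residue formula}

Call the $\tau_r$ \emph{generic} if $2\re\tau_r\notin\Z$ in $Y$ and $\tau_r\pm\tau_s\notin\Z$ in $\Sigma$ for $r\ne s$. The terms of \eqref{mu} change abruptly with the parameters. The next result shows that their sum does not.

\begin{proposition}[Residue formula]\label{resid}
Let the $\tau_r$ be generic, and let $F$ be a symmetric polynomial in $[\xi_1]^2,\dots,[\xi_n]^2$ of degree at most $d-3$ in each. If $N<\infty$, assume that $F$ is a product of two polynomials that vanish at all points containing a wheel. Then
\[
\int F\,\dd\mu_n=\mathcal{R}_n(F):=\sum_B(FM)(B)\prod_{h\in B}r_h .
\]
The sum is over all wheel-free sets of hooks of total length $n$, and the $r_h$ are rational numbers that depend only on the leg and arm of $h$.
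\end{proposition}

\begin{proof}
\emph{Step 1: jumps.} Fix lengths $k_1,\dots,k_\ell$ and a tuple of hooks, of total length $n$. Let $I(y_1,\dots,y_\ell)$ be the integral of $FM\prod\dd\omega(v_p)$ over $L_{y_1}\times\dots\times L_{y_\ell}$. We put $I=0$ if some length is at least $N$ or the hooks contain a wheel. At a fixed distance from the polar hyperplanes of $M$, counting degrees gives
\begin{equation}\label{decay}
FM=O\Bigl(\prod_p\bigl(1+|[v_p]|\bigr)^{-2}\Bigr).
\end{equation}
So $I$ is locally constant off finitely many hyperplanes. It is even in $y_1$, and it vanishes for large $|y_1|$ if $Y=\R$.

Up to $v_1\to-v_1$, poles in $v_1$ occur where (a) $\beta_1=\alpha'$ or (b) $\alpha_1=\beta'$ for another string or hook $\sigma'$, or where (c) $\tau_r\in\sigma_1$. If two ends become opposite, their factors with any third end cancel in \eqref{M}. Hence
\[
M(\sigma,\sigma',\dots)\sim\frac{M(\sigma\sigma',\dots)}{[\alpha'-\beta]}\qquad(\alpha'\to\beta),
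\]
where $\sigma\sigma'=(\alpha,\beta')$ is the concatenation. For generic $v_2,\dots,v_\ell$, two of the events (a)--(c) coincide only if $\sigma_1$ completes a wheel. All three cannot coincide: that would require $k_1+i+j+1\ge2N$ for a leg $i$ and an arm $j$ at the same $\tau_r$, while $k_1$ and $i+j+1$ are less than $N$. Thus $F$ removes the poles at wheels, and all other poles are simple.

As $y_1$ increases past a pole of type (a), (b) or (c), the integral therefore jumps by $-I(\sigma_1\sigma')$, by $I(\sigma'\sigma_1)$, or by the integral with $\sigma_1$ turned into a hook, respectively. This rule also holds if two hooks share an end. In that case $M=0$, and the jumps vanish or cancel in pairs, because the last product in \eqref{M} is antisymmetric.

\emph{Step 2: gauge invariance.} Consider functions of real strings, that is, of a length $0\le k<\min(N,n+1)$ and a center $y\in Y$. They are evaluated on complex strings by taking real parts. They form an associative algebra with an anti-involution:
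\[
(G*G')(\sigma):=\sum_{\sigma=\sigma'\sigma''}G(\sigma')G'(\sigma''),\qquad G^\vee(k,y):=G(k,-y).
\]
Let $\Gamma$ be the constant function $1$. A \emph{gauge} is a smooth $G$, equal to $1$ in length zero, such that $\partial_yG$ has compact support and $G*G^\vee=\Gamma$. Put
\[
A:=G^{-1}*\partial_yG,\qquad m(h):=\sum_{h=\sigma'\sigma'',\ \tau_r\in\sigma''}G^{-1}(\sigma')G(\sigma'').
\]
Differentiating $G*G^\vee=\Gamma$ gives $A^\vee=A$. Define
\[
J(G):=\sum_{\ell,\ell'\ge0}\frac1{2^\ell\ell!\,\ell'!}\sum_{k_1,\dots,k_\ell}\ \sum_{h_1,\dots,h_{\ell'}}m(h_1)\cdots m(h_{\ell'})\int_{Y^\ell}I\,\prod_pA(k_p,y_p)\,\dd y_p .
\]
We claim that $J(G)$ does not depend on $G$. Let $\epsilon:=\log(\Gamma^{-1/2}*G)$, so that $\epsilon^\vee=-\epsilon$. Along the path of gauges $\Gamma^{1/2}*\exp(t\epsilon)$ we have
\[
\dot A=\partial_y\epsilon+A*\epsilon-\epsilon*A,\qquad \dot m=\epsilon+m*\epsilon-\epsilon*m .
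\]
In $\dot J$, integrate the term with $\partial_y\epsilon$ by parts and use Step 1. Mirror poles contribute equally, which compensates one factor $\hf$. The jumps at free strings cancel $A*\epsilon-\epsilon*A$, those at hooks cancel $m*\epsilon-\epsilon*m$, and those of type (c) cancel the term $\epsilon$ of $\dot m$. So $\dot J=0$. For $G=\Gamma^{1/2}$ we have $A=0$, and $r_h:=m(h)$ is rational and depends only on the leg and arm. Hence $J(G)=\mathcal{R}_n(F)$ for every gauge.

\emph{Step 3: choice of gauge.} Put $G(\sigma)=1$ if $\beta$ has higher level than all other nodes of $\sigma$, and $G(\sigma)=0$ otherwise. For almost all centers the nodes have distinct levels. Splitting at the highest node then gives $G*G^\vee=\Gamma$.

The function $G$ jumps only where $\beta$ has the same level as one other node $\beta'$ and all remaining nodes are lower. This means that $\sigma=\sigma'\sigma''$, where $G(\sigma')=1$ and $\sigma''=(\beta',\beta)$ is stable. Since $S(\beta)-S(\beta')=\varsigma[k''][2y'']$, the jump equals $s(k'',c)$. Thus $\partial_yG=G*A$, where
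\[
A(k,\cdot)=\sum_{c:\ (k,c)\text{ stable}}s(k,c)\,\delta_c .
\]
No three nodes share a level, so $G(\sigma')$ is locally constant wherever $A(\sigma'')$ is supported. The equation therefore persists when $G$ and $A$ are convolved with a narrow even bump function. After smoothing, $G*G^\vee$ has derivative zero, so it still equals $\Gamma$ and we have a gauge. By genericity, smoothing does not change $m$.

The formula $G^{-1}=G^\vee*\Gamma^{-1}$ shows that $G^{-1}(\alpha,\alpha+l)$ is $1$ for $l=0$, is $-1$ for the first index $l=l^*$ with $S(\alpha+l)>S(\alpha)$, and is $0$ otherwise. If $l^*\le i$, then $m(h)=G(\alpha,\beta)-G(\alpha+l^*,\beta)=0$. If not, $m(h)=G(\alpha,\beta)$. So $m$ is the indicator function of the admissible hooks.

The only poles of $M$ on $L_{c_1}\times\dots\times L_{c_\ell}$ are at wheels, where $FM$ is regular. The bound \eqref{decay} extends across such removable hyperplanes. To see this, apply the maximum principle on a small transversal disc, with radius chosen so that its boundary keeps a fixed distance from the boundedly many hyperplanes nearby. Hence $I$ is constant near $(c_1,\dots,c_\ell)$. So $J(G)$ is given by \eqref{mu}, except that $B$ runs over all sets of admissible hooks.

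\emph{Step 4: clusters.} At one $\tau_r$, fix the points $\alpha_a$ and $\beta_b$, subject to the first two conditions in \eqref{adm} and numbered by increasing level. Changing their pairing by a permutation preserves the rapidities and multiplies $M$ by its sign. The sum over pairings thus produces the factor $\det(1_{S(\alpha_a)<S(\beta_b)})$. The rows are indicators of nested final segments. The determinant is therefore $1$ if \eqref{inter} holds and $0$ otherwise.
\end{proof}

\section{Bound states for the semi-infinite $q$-boson system}

We recall from \cite{Ve} and \cite[Sections 2 and 3]{DE} the following facts. Let $\Lambda_n$ be the set of partitions with at most $n$ parts. The monic hyperoctahedral Hall--Littlewood polynomials $\mathrm{p}_\lambda$, $\lambda\in\Lambda_n$, form a basis of the symmetric polynomials in the $q^{\xi_j}+q^{-\xi_j}$. For $0<q<1$ and $0<|t_r|<1$ they are orthogonal on the torus $|q^{\xi_j}|=1$ for the density
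\begin{equation}\label{torus}
\frac1{2^nn!}\Biggl|\prod_{i<j}\frac{(1-q^{\xi_i-\xi_j})(1-q^{\xi_i+\xi_j})}{(1-q^{1+\xi_i-\xi_j})(1-q^{1+\xi_i+\xi_j})}\prod_j\frac{1-q^{2\xi_j}}{\prod_{r=1}^4(1-t_rq^{\xi_j})}\Biggr|^2
\end{equation}
with respect to normalized Haar measure. Their squared norms are
\[
\mathcal{N}_\lambda=\frac{(1-q)^n(tq^{m_0-1})_{m_0}}{(tq^{2m_0})_{m_1}\prod_{r<s}(t_rt_s)_{m_0}\prod_{l\ge0}(q)_{m_l}} .
\]
Here $t=t_1t_2t_3t_4$, $m_l$ is the multiplicity of $l$ in $\lambda$, and $(x)_m=\prod_{0\le l<m}(1-xq^l)$. The $n$-particle Hamiltonian $H_n$ of \cite{DE} is symmetric in $\ell^2(\Lambda_n,\mathcal{N})$. It has the eigenfunctions $\lambda\mapsto\mathrm{p}_\lambda/\mathcal{N}_\lambda$, with eigenvalue $\sum_j(q^{\xi_j}+q^{-\xi_j})$. These last two statements are rational identities in the parameters.

Let now $q=\ee^{2\kappa}$ with $\kappa$ real and nonzero, let the $t_r=q^{\tau_r}$ be real, and take
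\[
\rho(\xi)=\frac{q^{1-n}(q^{-1/2}-q^{1/2})^3}{\prod_r(1-t_rq^\xi)(1-t_rq^{-\xi})}.
\]

\begin{theorem}[$q$-Boson Plancherel formula]\label{boson}
Suppose that none of $t$, $t_r^2$ and $t_rt_s^{\pm1}$ $(r\ne s)$ is an integer power of $q$. Then
\[
\int\mathrm{p}_\lambda\mathrm{p}_\nu\,\dd\mu_n=\mathcal{N}_\lambda\delta_{\lambda\nu}.
\]
Whenever all $\mathcal{N}_\lambda$ are positive, so is $\mu_n$. The map $f\mapsto\sum_\lambda f(\lambda)\mathrm{p}_\lambda$ is then unitary from $\ell^2(\Lambda_n,\mathcal{N})$ onto $L^2(\mu_n)$, and it turns $H_n$ into multiplication by $\sum_j(q^{\xi_j}+q^{-\xi_j})$.
\end{theorem}

The positivity holds, for instance, for any $q$ and any $t_1>0>t_2$ if $t_3,t_4$ are small.

\begin{proof}
If $q<1$ and $|t_r|<1$, there are no admissible hooks, only $k=1$ is stable, and $\mu_n$ is the measure \eqref{torus}. In general, adjoin parameters $t_r=\varepsilon c_r$ $(4<r\le d)$, with generic $c_r$ and with $d$ so large that Proposition~\ref{resid} applies to $F=\mathrm{p}_\lambda\mathrm{p}_\nu$. For small $\varepsilon$ the new poles carry no admissible hooks of length at most $n$. So $\mathcal{R}_n(F)$ tends to $\int F\dd\mu_n$ as $\varepsilon\to0$ through generic values.

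Now $\mathcal{R}_n(F)-\mathcal{N}_\lambda\delta_{\lambda\nu}$ is one rational function of $(q^{1/2},t_1,\dots,t_4,\varepsilon)$ for both signs of $\kappa$. It tends to zero with $\varepsilon$ on an open set of parameters, and hence off a proper algebraic subset. Both sides of the asserted formula are continuous under our hypothesis, so the formula follows.

The $\mathrm{p}_\lambda$ are real on the compact support of $\mu_n$, and they span an algebra that separates its points. Positivity and density follow from the Stone--Weierstrass theorem.
\end{proof}

\section{Boundary fields for the semi-infinite XXZ chain}

\subsection{Hamiltonian}

Let $X_n:=\{x\in\Z^n\mid x_1>\dots>x_n\ge0\}$ list the positions of $n$ reversed spins. We write $|1\rangle$ for a reversed spin and $|0\rangle$ otherwise. On $\mathcal{H}:=\bigoplus_n\ell^2(X_n)$ consider
\begin{equation}\label{H}
H=\frac12\sum_{l\ge0}\bigl(\sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1}+\Delta(\sigma^z_l\sigma^z_{l+1}-1)\bigr)+(\eta-\Delta)\frac{1-\sigma^z_0}2+g\sigma^x_0,
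\end{equation}
with real $\Delta,\eta,g$. Up to a rotation about the $z$-axis this is the general boundary field. The operator $H-g\sigma_0^x$ preserves $\ell^2(X_n)$ and has norm $O(n)$ there. So $H$ is self-adjoint, with the finitely supported vectors as a core. Conjugation by $(-1)^{\sum x_j}$ turns $H(\Delta,\eta,g)$ into $-H(-\Delta,-\eta,-g)$. We may thus assume $\Delta=\cosh\kappa>-1$, with $\kappa\ge0$ or $\kappa=\ii\gamma$.

We treat two cases together. In each we define a function $\{\cdot\}$ and constants $\theta,\chi$:
\begin{align*}
&\text{(L)}\quad g=0: &&\{u\}:=\ee^{-\kappa u}, &&\theta:=-\hf, &&\chi:=\eta-\ee^\kappa;\\
&\text{(T)}\quad g\ne0,\ \kappa>0: &&\{u\}:=\cosh\kappa u, &&2g\sinh\kappa\theta=\eta-\ee^\kappa, &&\chi:=-2g\{\theta\}.
\end{align*}
For $x\in X_n$ put $\theta_j:=\theta-x_j+2(n-j)$ and $D_x:=\prod_j\{\theta_j\}\{\theta_j+1\}$. In case (L) we take $D_x^{1/2}:=\prod_j\{\theta_j+\hf\}$. Define
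\begin{align*}
(K_nf)(x):={}&\sum_{j:\,x+e_j\in X_n}\frac{\{\theta_j+1\}}{\{\theta_j\}}\bigl(f(x+e_j)-f(x)\bigr)\\
&+\sum_{j:\,x-e_j\in X_n}\frac{\{\theta_j\}}{\{\theta_j+1\}}\bigl(f(x-e_j)-f(x)\bigr)+\chi\,\delta_{x_n,0}f(x).
\end{align*}
In case (T) the bulk part is Borodin's dynamic exclusion process \cite{Bo}. The next result is a unitary, semi-infinite form of the vertex-face transformation \cite{Ba,FK}.

\begin{proposition}[$n$-particle Hamiltonian]\label{face}
In case {\rm(L)}, $H$ acts on $\ell^2(X_n)$ as $D^{-1/2}K_nD^{1/2}$. In case {\rm(T)}, $\mathcal{H}$ has an orthonormal basis of product vectors $|x\rangle_+$, $|x\rangle_-$, $x\in\bigcup_nX_n$. On the $|x\rangle_+$ with $x\in X_n$, $H$ acts as $g\ee^{\kappa\theta}+D^{-1/2}K_nD^{1/2}$. The same holds for the $|x\rangle_-$ with $(g,\theta)$ replaced by $(-g,-\theta)$.
\end{proposition}

\begin{proof}
Case (L) follows by comparing matrix elements. In case (T) write $H=H_\partial-\sum_lP_l$. Here $H_\partial=(\eta-\ee^\kappa)|1\rangle\langle1|+g\sigma^x$ acts at site $0$, and $P_l=|\Omega\rangle\langle\Omega|$ acts at sites $l,l+1$, with $\Omega=\ee^{-\kappa/2}|10\rangle-\ee^{\kappa/2}|01\rangle$. For real $u$ the vectors
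\[
\varphi_-(u):=\frac{\ee^{-\kappa u/2}|0\rangle+\ee^{\kappa u/2}|1\rangle}{\sqrt{2\{u\}}},\qquad
\varphi_+(u):=\frac{-\ee^{\kappa u/2}|0\rangle+\ee^{-\kappa u/2}|1\rangle}{\sqrt{2\{u\}}}
\]
are orthonormal. One checks that $H_\partial\varphi_\mp(\theta)=\pm g\ee^{\pm\kappa\theta}\varphi_\mp(\theta)$ and
\[
\sqrt{\{u\}}\,\Omega=\sqrt{\{u+1\}}\,\varphi_+(u)\otimes\varphi_-(u+1)-\sqrt{\{u-1\}}\,\varphi_-(u)\otimes\varphi_+(u-1).
\]
To $x$ attach the path $u_0=\theta$, $u_{l+1}=u_l\pm1$, which goes up exactly at $l=x_1,\dots,x_n$, so that $u_{x_j}=\theta_j$. Put $|x\rangle_+:=\bigotimes_l\varphi_\pm(u_l)$. The factors tend to $|0\rangle$ exponentially, so this vector lies in the domain of $H$. The two identities give the stated action. Define $|x\rangle_-$ by applying $\prod_l\sigma_l^z$, which reverses $g$, to the same construction with $-\theta$.

Since $\sigma^z\varphi_\pm(-u)=-\varphi_\mp(u)$, the two families correspond to the eventually decreasing and the eventually increasing paths from $\theta$. Distinct paths give orthogonal vectors, as one sees at the first step where they differ. Fix a spin configuration $y$. Its squared overlap with such a vector is the probability of the path for a Markov chain. Beyond site $y_1$, this chain steps away from $0$ with probability $(1+\ee^{-2\kappa|u|})^{-1}$. From any state it does so forever with probability at least $\prod_{l\ge0}(1+\ee^{-2\kappa l})^{-1}>0$. So it is almost surely eventually monotone, and the squared overlaps add up to $1$. This proves completeness.
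\end{proof}

\subsection{Wave functions}

Put
\[
b(\xi):=\{\theta\}-\chi[\xi-\hf]\{\theta+\hf-\xi\},\qquad \rho(\xi):=-\frac1{b(\xi)b(-\xi)} .
\]
If $b(\tau)=0$, then $b(\xi)=\chi[\tau-\xi]\{\theta+1-\tau-\xi\}$. The poles $\tau_r$ that define $\mu_n$ are the zeros of $b$:
\begin{align*}
&\text{(L)}\quad \tau_1=\tau,\quad\text{where }\eta=[\tau+\hf]/[\tau-\hf];\\
&\text{(T)}\quad \tau_1=\tau\in\R,\qquad\tau_2=\theta+1-\tau+\tfrac{\pi\ii}{2\kappa}.
\end{align*}
Each $\tau_r$ is real, or lies in $\R+\frac{\pi\ii}{2\kappa}$ with $\kappa>0$. We set $\varepsilon_r=1$ or $-1$ accordingly. In case (L) with $\kappa\ge0$, the values $\eta=\ee^{\pm\kappa}$ put $\tau$ at infinity. They are postponed to Remark~\ref{infty}.

Write $z_j:=[\xi_j+\hf]/[\xi_j-\hf]$ and $Z_j:=z_j+z_j^{-1}-2\Delta=1/[\xi_j\pm\hf]$. With auxiliary parameters $a=(a_0,a_1,\dots)$ define
\begin{gather*}
C(\xi):=\prod_{i<j}\frac{[\xi_i-1\pm\xi_j]}{[\xi_i\pm\xi_j]}\prod_j\frac{b(\xi_j)}{[2\xi_j]},\qquad
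f^a_x(\xi):=\prod_j\Bigl(\frac{\{\xi_j-a_{x_j}+\theta_j+1\}}{[\xi_j-a_{x_j}]}\prod_{0\le l<x_j}\frac{[\xi_j-a_l+1]}{[\xi_j-a_l]}\Bigr),\\
\psi^a_x(\xi):=\sum_{w\in W}C(w\xi)f^a_x(w\xi).
\end{gather*}
We drop the superscript when all $a_l=\hf$, and put $\Phi_x:=D_x^{-1/2}\psi_x$. In case (L) this is the Bethe wave function of \cite{ABBBQ}:
\begin{equation}\label{PhiL}
\Phi_x=\sum_{w\in W}w\Bigl(\prod_{i<j}\frac{[\xi_i-1\pm\xi_j]}{[\xi_i\pm\xi_j]}\prod_j\frac{z_j-\eta}{[2\xi_j]}\,z_j^{x_j}\Bigr).
\end{equation}

\begin{proposition}[$n$-particle eigenfunctions]\label{eigen}
One has $K_n\psi=E\psi$ with $E:=\sum_jZ_j$. On a union of strings,
\begin{equation}\label{E}
E=\sum_\sigma\frac{[k]}{[\alpha][\beta]}.
\end{equation}
\end{proposition}

\begin{proof}
We have $f_x=\prod_jT_j/[\xi_j-\hf]$ with $T_j=\{\xi_j+\theta_j+\hf\}z_j^{x_j}$. By the addition formulas, the right and left hopping terms of particle $j$ replace $T_j$ by
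\[
T_j^+=\frac{\{\theta_j+1\}}{[\xi_j-\hf]}z_j^{x_j}\qquad\text{and}\qquad T_j^-=-\frac{\{\theta_j\}}{[\xi_j+\hf]}z_j^{x_j},
\]
and $T_j^++T_j^-=Z_jT_j$. So only the forbidden hops and the boundary term remain in $(K_n-E)f$. If $x_j=x_{j+1}+1$, then
\[
T_j^-T_{j+1}+T_jT_{j+1}^+=[\xi_j-\xi_{j+1}+1]\,\frac{\{\theta_j\}\{\xi_j+\xi_{j+1}+\theta_j\}}{[\xi_j-\hf][\xi_{j+1}-\hf]}(z_jz_{j+1})^{x_{j+1}},
\]
whose product with $C$ is antisymmetric in $\xi_j,\xi_{j+1}$. If $x_n=0$, then $\chi T_n-T_n^-=b(-\xi_n)/[\xi_n+\hf]$, which gives a summand that is odd in $\xi_n$. Both contributions vanish on summing over $W$. Formula \eqref{E} is a telescoping sum.
\end{proof}

Part (b) of the next lemma has a type $A$ counterpart in \cite[Section 2]{GGGMW}.

\begin{lemma}\label{poles}
Fix $l_*\ge x_1$ and write $\psi^a_x=Q^a_x/\prod_j\prod_{l=0}^{l_*}[a_l\pm\xi_j]$.

{\rm(a)} $Q^a_x$ is a symmetric polynomial in the $[\xi_j]^2$, of degree at most $l_*$ in each. It is holomorphic in the parameters.

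{\rm(b)} $Q^a_x$ vanishes if $\xi_2=\xi_1+1$ and either $\xi_2=a_l$ or $\xi_1=-a_l$. Hence, on a union of strings of lengths less than $N$, $\psi_x^a$ is holomorphic in the centers and parameters wherever $[a_l-\hf+u]\ne0$ for all $l$ and all ends $u$.

{\rm(c)} Let $\kappa_0$ be a value with $N<\infty$. If $\xi$ contains $p$ disjoint strings of length $N$, then $Q^a_x=O([N]^p)$ as $\kappa\to\kappa_0$. In particular, $Q^a_x$ vanishes at wheels.
\end{lemma}

\begin{proof}
(a) The summands are periodic, and the simple poles of $C$ cancel between terms related by a reflection. It remains to see that $\psi^a_x\to0$ as $[\xi_j]\to\infty$. In case (L) this holds for each term. In case (T), as $\xi_j\to\pm\infty$, the product of the factors of $Cf^a_x$ that contain $\xi_j$ tends to
\[
\mp\hf\chi\sinh\kappa\cdot\ee^{\pm\kappa(\theta_j-\theta+x_j-2(n-j))}=\mp\hf\chi\sinh\kappa .
\]
So the terms cancel in pairs.

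For (b) and (c) we may take the remaining variables generic. Let $\zeta=w\xi$ and $\xi_j=\xi_i+1$. Then $C(\zeta)=0$ unless $\xi_i$ precedes $\xi_j$ in the list $\zeta_1,\dots,\zeta_n,-\zeta_n,\dots,-\zeta_1$.

(b) A term with a pole at $\xi_2=a_l$ has $\zeta_j=\xi_2$ and $l\le x_j$ for some $j$. If it is nonzero, then $\zeta_i=\xi_1$ with $i<j$. So $l<x_i$, and the factor $[\xi_1-a_l+1]$ cancels the pole. The other case is the mirror image. On a string, only the polar divisors $\alpha+\hf=a_l$ and $\beta-\hf=-a_l$ survive.

(c) In a nonzero term, the first rapidity of each string precedes its last one. This pair contributes a factor $\pm[N]$ to $C$.
\end{proof}

On the support of $\mu_n$, the wave functions are always evaluated by continuation along strings, as in (b).

\subsection{Diagonalization}

\begin{lemma}\label{pos}
The measure $\mu_n$ is positive, and $M(B)>0$ for every cluster. On the support, the $\Phi_x$ are real and all ends satisfy $[u]\ne0$. If $B$ is a cluster for $\tau+\delta$ for all small $\delta>0$, then its ends still satisfy $[u]\neq0$ at $\delta=0$, and $M(B)$ has a finite limit. This limit is zero unless $B$ is a cluster for $\tau$.
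\end{lemma}

\begin{proof}
For distinct nodes $u,v$ at $\tau_r$ we have $\langle u,v\rangle=\varepsilon_r(S(u)-S(v))/[u-v]^2$. On hooks at $\tau_r$, the function $\rho_r$ has sign $\varepsilon_r$. For nodes at different $\tau_r$ we have $\langle u,v\rangle<0$. So \eqref{MB}--\eqref{inter} give $M(B)>0$. As $\delta\to0$, a denominator in \eqref{MB} could vanish only if three distinct nodes shared a level, by \eqref{inter}. Any equality in \eqref{adm} or \eqref{inter} makes a numerator vanish.

If $\tau_r$ is real, then $S(\beta)\ge S(\alpha)\ge[\tau_r-\hf]^2$, which is positive because $b(\hf)\ne0$. If not, $[u]\ne0$ holds automatically. For free strings it follows from $[k]\ne0$.

A free string contributes the factor $s(k,c)[k]^{-1}\prod_{l=0}^{k-1}[2v\pm l]\prod_{\xi\in\sigma}\rho(\xi)$. Here $[2v]$ is imaginary. The values of $\rho$ come in conjugate pairs, apart from $\rho(v)$ for odd $k$, which has sign $-\upsilon$. The total sign is $\upsilon^{k+1}$. This equals $1$, since stability with $l=k/2$ forces $\upsilon=1$ for even $k$. Each end $u$ of another string contributes
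\[
\frac{[k/2-u]^2-[v]^2}{[k/2+u]^2-[v]^2}.
\]
The two ends of a free string give conjugate values. For an end of a hook, numerator and denominator are real and of the same sign. Finally, $\Phi_x$ is a real symmetric polynomial in the $Z_j$, and on the support the multiset of the $Z_j$ is closed under conjugation.
\end{proof}

\begin{proposition}[Orthogonality]\label{orth}
For $x,y\in X_n$ one has $\int\psi_x\psi_y\,\dd\mu_n=D_x\delta_{xy}$.
\end{proposition}

\begin{proof}
Take $l_*\ge x_1,y_1$ and two sets $a,a'$ of auxiliary parameters. By Lemma~\ref{poles}, Proposition~\ref{resid} applies to $F=Q^a_xQ^{a'}_y$ and the weight $\rho(\xi)/\prod_l[a_l\pm\xi][a'_l\pm\xi]$, where we adjoin $-a_l$ and $-a_l'$ to the $\tau_r$. The sum $\mathcal{R}:=\mathcal{R}_n(F)$ for $N=\infty$ is meromorphic in $\kappa,\tau,a,a'$, and in case (T) also in $\theta$.

\emph{Step 1: evaluation of $\mathcal{R}$.} Let $\kappa<0$, and let all $\tau_r,-a_l,-a'_l$ have positive real part. Then \eqref{mu} has a single term, in which $M=1/(C(\xi)C(-\xi))$. By $W$-invariance,
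\[
\mathcal{R}=(-1)^n\int_{L_0^n}\frac{\psi^a_x(\xi)f^{a'}_y(\xi)}{C(-\xi)}\prod_j\dd\omega(\xi_j).
\]
Move the contours of $\xi_1,\xi_2,\dots$ in turn to the right. By Lemma~\ref{poles}(a) nothing is left at infinity. The poles met are $\xi_j=-a_{l_j}$ and $\xi_j=\xi_i+1$ with $i<j$. The latter are removable by Lemma~\ref{poles}(b). The factors $[\xi_i-\xi_j]$ force the $l_j$ to be distinct. Hence $\mathcal{R}$ equals
\[
\Pi_{xy}(a,a'):=\sum_{l_1,\dots,l_n\text{ distinct}}\frac{f^{a'}_y(\xi)}{C(-\xi)}\,\res\psi^a_x\Big|_{\xi_j=-a_{l_j}},
\]
and by symmetry it also equals $\Pi_{yx}(a',a)$.

Put $a'_l=1-a_l$ with $a$ generic. Then $f^{a'}_y$ vanishes unless $l_j\ge y_j$ for all $j$. The residue vanishes unless $l_j\le x_{\pi(j)}$ for some permutation $\pi$. So $\Pi_{xy}=0$ unless $y_j\le x_j$ for all $j$, and by symmetry unless $x=y$. For $x=y$ only $l_j=x_j$ and $w=-1$ contribute, and this term equals $\prod_j\{\theta_j\}\{\theta_j+1\}$. Thus
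\begin{equation}\label{Pi}
\Pi_{xy}(a,1-a)=D_x\delta_{xy}.
\end{equation}

\emph{Step 2: continuation in $\kappa$.} The identity $\mathcal{R}=\Pi_{xy}$ extends to all $\kappa$ with $N=\infty$. Let $\kappa\to\kappa_0$, where $N<\infty$. The factors of \eqref{M} that involve differences of the $\alpha_a,\beta_b$ at one $\tau_r$ form the Cauchy determinant $\pm\det(1/[\beta_b-\alpha_a])$. Expand it as a sum over pairings. A pair with leg $i$ and arm $j$ contributes, together with its factors $\rho$, a pole of order
\[
\lfloor i/N\rfloor+\lfloor j/N\rfloor+1_{N\mid i+j+1}\le\lfloor(i+j+1)/N\rfloor .
\]
So $M(B)=O([N]^{-p})$, where $p$ is the largest number of disjoint strings of length $N$ among the rapidities of $B$. By Lemma~\ref{poles}(c), $F(B)=O([N]^{2p})$. The terms with a wheel therefore disappear in the limit, and $\mathcal{R}_n(F)=\Pi_{xy}$ holds at $\kappa_0$ too.

\emph{Step 3: the auxiliary poles.} Return to the given $\kappa$. Let $\tau$ be generic, and let $a_l,a'_l$ be generic and close to $\hf$. A hook at $-a_l$ with arm zero has $\beta$ close to $0$, so it is not admissible. A hook with positive arm contains $-a_l$ and $1-a_l$, where $Q^a_x$ vanishes. The same holds for $a'$. So Proposition~\ref{resid} gives
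\[
\int\psi^a_x\psi^{a'}_y\,\dd\mu_n=\Pi_{xy}(a,a'),
\]
where $\mu_n$ now belongs to $\rho$ itself. By Lemmas~\ref{poles}(b) and \ref{pos}, each integrand is holomorphic near its contour for all $a,a'$ near $\hf$. It obeys \eqref{decay} locally uniformly, by the maximum principle as before. The left side is thus continuous in $(a,a')$, and \eqref{Pi} proves the claim for generic $\tau$.

\emph{Step 4: all $\tau$.} Replace $\tau$ by $\tau+\delta$, keeping $\theta$ fixed, and let $\delta\downarrow0$. By Lemma~\ref{pos} the integrands converge almost everywhere to those of $\mu_n$, or to zero. The only poles that approach a contour are at $v_p=c\pm\delta$ with $2c=0$ in $\Sigma$. They are at most simple, by Step 1 of Proposition~\ref{resid}, and the integrand has the factor $[2v_p]^2$. It is therefore a product of factors
\[
\frac{[v_p-c]^2}{[v_p-c]^2-[\delta]^2},
\]
which lie between $0$ and $1$ on the contour, and of a function that is holomorphic near the contour and obeys \eqref{decay} uniformly in $\delta$. Dominated convergence finishes the proof.
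\end{proof}

\begin{theorem}[XXZ Plancherel formula]\label{main}
In both cases {\rm(L)} and {\rm(T)}, the functions $\Phi_x$, $x\in X_n$, form an orthonormal basis of $L^2(\mu_n)$. Consequently, with $E$ given by \eqref{E}:
\begin{itemize}
\item[\rm(L)] the map $|x\rangle\mapsto\Phi_x$ is unitary from $\ell^2(X_n)$ onto $L^2(\mu_n)$, and it turns $H$ into multiplication by $E$;
\item[\rm(T)] the map $|x\rangle_\pm\mapsto\Phi^\pm_x$ is unitary from $\mathcal{H}$ onto $\bigoplus_{\pm,n}L^2(\mu_n^\pm)$, and it turns $H$ into multiplication by $E\pm g\ee^{\pm\kappa\theta}$. The superscripts refer to the parameters $(\pm g,\pm\theta)$.
\end{itemize}
There is no singular continuous spectrum. The vectors $x\mapsto\Phi_x(B)$, with $B$ running over the clusters (for both signs in case {\rm(T)}), form an orthogonal basis of the point spectral subspace, and $\sum_x\Phi_x(B)^2=1/M(B)$.
\end{theorem}

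\begin{proof}
In view of the preceding results, the main task is to show that the $\Phi_x$ span a dense subspace.

\emph{Step 1: the span.} Let $V$ be the space of symmetric polynomials in $Z_1,\dots,Z_n$ that are divisible by $Z_1\cdots Z_n$ and whose restriction to $(\xi_1,\xi_2)=(v-\hf,v+\hf)$ is regular at $v=0$. By Lemma~\ref{poles}, $\psi_x\in V$.

To find the top homogeneous part of $\psi_x$, let all $\xi_j\to\hf$. In the term indexed by $w$, position $j$ contributes degree $x_j+1$ if it carries a plus sign. Otherwise it contributes at most $n-j-x_j\le0$. So only permutations matter, and the top part is
\[
\{\theta\}^n\prod_j\{\theta_j+1\}Z_j\cdot\prod_{i<j}\frac{Z_i+Z_j}{Z_i-Z_j}\cdot\det(Z_i^{x_j}).
\]
This is a nonzero multiple of a Schur $P$-function (cf.\ \cite{Pr}). On the other hand, $Z_1\sim-1/[v]$ and $Z_2\sim1/[v]$ on the string above. So the top part of any element of $V$ is divisible by $\prod_jZ_j\prod_{i<j}(Z_i+Z_j)$. Since Schur polynomials span the symmetric polynomials, induction on the degree shows that the $\psi_x$ span $V$.

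\emph{Step 2: multipliers.} Put
\[
\Theta(\zeta;\xi):=\prod_j\frac{[\zeta-\hf\pm\xi_j]}{[\zeta+\hf\pm\xi_j]}=\prod_j\frac{1-[\zeta][\zeta-1]Z_j}{1-[\zeta][\zeta+1]Z_j}=\sum_{p\ge0}\Theta_p(\xi)\zeta^p .
\]
On a union of strings this telescopes to $\prod_u[\zeta-u]/[\zeta+u]$, the product being over the ends. Hence $\Theta_pV\subset V$, and $\Theta_p$ is real and bounded on the support of $\mu_n$. We claim:

\smallskip
$(*)$ \emph{If $\xi\in\Sigma^n$ is wheel-free, $\xi'\in\Sigma^{n'}$ with $n'\le n$, and $\Theta(\cdot;\xi)=\Theta(\cdot;\xi')$, then $n'=n$ and $\xi'\in W\xi$.}
\smallskip

Indeed, $\prod_j[\zeta\pm\xi_j]/\prod_j[\zeta\pm\xi'_j]$ is an even function of period $1$. If it is not constant, it has a zero $\zeta_0$, because $n'\le n$. It then vanishes on $\zeta_0+\Z$, to even order if $2\zeta_0\in\Z$. So $N<\infty$ and $\xi$ contains a wheel.

Almost every point of the support is wheel-free. Free strings have length less than $N$, so for generic centers a wheel would have to lie in the cluster. Let $\beta$ be the highest node of the cluster. A wheel would give two rapidities with a node at level $S(\beta)$, namely $\beta\pm\hf$ up to sign. The cluster has only one.

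By $(*)$, the $\Theta_p$ separate points off a null set, so they generate the von Neumann algebra $L^\infty(\mu_n)$. The closure of $V$ is therefore $L^2(U,\mu_n)$ for some measurable set $U$.

\emph{Step 3: no common zeros.} Suppose that all of $V$ vanishes at a wheel-free point $\xi$ of the support. A polynomial in the $\Theta_p$ that vanishes identically for $Z_n=0$ belongs to $V$. So for each $p$, the point $(\Theta_1,\dots,\Theta_p)(\xi)$ lies in the Zariski closure of the image of $\{Z_n=0\}$. This image is constructible, so that is also its ordinary closure.

Hence there is a sequence of points $(Z_1,\dots,Z_{n-1},0)$ along which every $\Theta_p$ tends to $\Theta_p(\xi)$. Pass to a subsequence that converges in $(\mathbb{P}^1)^{n-1}$, and clear the denominators of $\Theta$ in homogeneous coordinates. In the limit, $\Theta(\cdot;\xi)=\Theta(\cdot;\xi')$ with $n'<n$. This contradicts $(*)$. So $U$ has full measure and $V$ is dense.

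Finally, $E$ is a nonconstant analytic function of each free center. The terms of \eqref{mu} with $\ell>0$ thus give absolutely continuous spectrum, and those with $\ell=0$ are atoms. Distinct clusters give distinct atoms. Indeed, no two ends of a cluster are opposite, so $\Theta$ determines the ends, and \eqref{inter} then determines the hooks.
\end{proof}

\begin{remark}\label{infty}
Consider the postponed values in case (L). For $\eta=\ee^{-\kappa}$ with $\kappa\ge0$, let $\tau\to-\infty$. Only the empty cluster occurs and $\rho$ tends boundedly to a constant. Proposition~\ref{orth} passes to the limit by dominated convergence, and the theorem holds with the same proof.

For $\eta=\ee^\kappa>1$, let $\tau\to+\infty$. The nonempty clusters are then the single hooks $\{\tau,\dots,\tau+k-1\}$. In the nonzero terms of \eqref{PhiL} these rapidities occur with minus signs and in a fixed order. By \eqref{MB} and \eqref{PhiL}, $\ee^{-4k\kappa\tau}M$ and $\ee^{2k\kappa\tau}\Phi_x$ converge, uniformly on the compact contours. For generic centers the second limit is a nontrivial combination of distinct exponentials in $x$, which replaces Step 3. In Step 2 the hook has $Z_j=0$, and $(*)$ applies to the free rapidities. So the theorem holds with these rescaled limits in place of $M$ and $\Phi_x$.
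\end{remark}

\section{Two specializations}

\subsection{The free end}

Without a boundary field we have $\eta=\Delta$ and $g=0$. The following result gives the complete list of the edge-locked states studied in \cite{ASH}.

\begin{corollary}
If $|\Delta|\le1$, the chain with a free end has no bound state with $n\ge1$. If $\Delta=\cosh\kappa>1$, its bound states in $\ell^2(X_n)$ are indexed by the partitions $\nu$ of $n$ into distinct parts, and their energies are
\[
E_\nu=-\sinh\kappa\sum_p\tanh(\kappa\nu_p).
\]
\end{corollary}

\begin{proof}
The case $\Delta=\pm1$ is covered by Remark~\ref{infty}. Otherwise $\tau-\hf=\pi\ii/2\kappa$. For imaginary $\kappa$ this node has the highest possible level, so no hook is admissible. For $\kappa>0$, a hook has $\re\alpha=-i$ and $\re\beta=j+1$. Conditions \eqref{adm} and \eqref{inter} say that $0\le i_1<j_1+1<i_2<j_2+1<\cdots$. These numbers add up to $n$, and the nonzero ones are the parts of $\nu$. Now apply \eqref{E}.
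\end{proof}

\subsection{The open exclusion process}

Let particles on the nonnegative integers jump right and left with rates $r_+\ne r_-$, subject to exclusion. Let them enter and leave at site $0$ with rates $s_+$ and $s_-$. All four rates are positive. On finite configurations this process does not explode, and it is reversible for $\pi_x=(s_+/s_-)^n(r_+/r_-)^{x_1+\dots+x_n}$. Put $r:=\sqrt{r_+r_-}$. On finitely supported vectors its symmetrized generator is $rH-s_+$, where
\[
\Delta=\frac{r_++r_-}{2r},\qquad \eta=\frac{r_-+s_+-s_-}{r},\qquad g=\frac{\sqrt{s_+s_-}}{r}.
\]
These vectors form a core for $H$, and we are in case (T). So Theorem~\ref{main} gives the transition probabilities between configurations with any numbers of particles.

\begin{corollary}
Let $\Psi^{\pm}_{x,n}:=\sum_{x'\in X_n}\langle x|x'\rangle_\pm\,\Phi^\pm_{x'}\in L^2(\mu_n^\pm)$, where the overlaps are the explicit products from Proposition~\ref{face}. Then
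\[
\mathbb{P}_t(x\to y)=\sqrt{\frac{\pi_y}{\pi_x}}\;\ee^{-s_+t}\sum_\pm\sum_{n\ge0}\int\ee^{rt(E\pm g\ee^{\pm\kappa\theta})}\,\Psi^\pm_{x,n}\Psi^\pm_{y,n}\,\dd\mu^\pm_n .
\]
\end{corollary}

Up to constant factors, the measures $\mu_n^\pm$ are the string measures of the attractive $q$-boson system with $q=\ee^{2\kappa}$ and $t_3=t_4=0$. The boundary parameters are $(t_1,t_2)=(q^{\tau_1},q^{\tau_2})$ for the plus sign and $(q/t_1,q/t_2)$ for the minus sign.

\end{document}
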